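\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}

\def\ot{\otimes}
\def\ZZ{\mathbb Z}\def\CC{\mathbb C}\def\RR{\mathbb R}\def\NN{\mathbb N}
\def\fu{\mathfrak u}\def\fg{\mathfrak g}
\def\inv{\mathrm{inv}}

\begin{document}

\title{On the classification of stable triples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stable triples of partitions are the directions in which Kronecker coefficients eventually become constant. They fill certain faces of the Kronecker polyhedron. We classify the stable triples of partitions with distinct parts, with any numbers of rows, by an elementary condition that extends additivity. This gives the classification of stable facets asked for by Manivel. We also show that the corresponding stable Kronecker coefficients count lattice points in explicit polytopes. When parts may be repeated, we reduce the classification to that of certain prehomogeneous spaces.
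\end{abstract}

\section{Introduction}

The Kronecker coefficient $g(\lambda,\mu,\nu)$ is the multiplicity of the Specht module $[\nu]$ in $[\lambda]\ot[\mu]$. No general combinatorial rule is known for these numbers. Among their few known general properties is stability: Murnaghan noticed that they stop changing when the first rows of the three partitions are lengthened enough. Stembridge \cite{stem} asked in which other directions this happens.

\medskip\noindent{\bf Definition.} {\it A triple of partitions $p=(\lambda,\mu,\nu)$ is} stable {\it if $g(p)\ne 0$ and the sequence $g(q+kp)$ is eventually constant for every triple $q$.}

\medskip
By Stembridge \cite{stem} and Sam and Snowden \cite{ss}, $p$ is stable if and only if $g(kp)=1$ for all $k\ge1$. Geometric proofs were given by Paradan \cite{par} and Pelletier \cite{pel1}. These results characterize stable triples, but they do not say what they are.

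Fix a {\it format} $(a,b,c)$, that is, bounds on the lengths of the three partitions. The triples with $g\neq 0$ span a polyhedral cone $PKron_{a,b,c}\subset\RR^{a+b+c}$. We call a face {\it stable} if $g\le 1$ on it. A triple is {\it dominant} if its three sequences are weakly decreasing, and {\it regular} if they are strictly decreasing. Any triple of partitions with distinct parts is regular in the format given by its lengths.

The main known families of stable faces are in format $(a,b,ab)$. They are the additive faces of Manivel \cite{ak1} and Vallejo \cite{val}, the strongly simplicial faces that contain them \cite{ak2}, and the faces that Pelletier \cite{pel2} obtains by modifying an additive tableau in a few positions. Three questions are raised in \cite{ak2}. Can one classify the stable facets? Beyond additive faces, do the limits of the sequences $g(q+kp)$ still count points in polytopes? Can Kronecker coefficients vanish on a strongly simplicial face for arithmetic reasons? We answer all three, as consequences of a classification of the regular stable triples in every format.

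Let $e_i,e'_j,e''_l$ be the standard basis of $\ZZ^{a+b+c}$. A {\it cell} $(i,j,l)$ is identified with the vector $e_i+e'_j+e''_l$. The {\it roots} are the vectors $e_{i'}-e_i$ with $i<i'$, and their analogues in the two other factors. A {\it weighting} is a linear form $\xi=(x,y,z)$ on $\ZZ^{a+b+c}$, with integer coefficients. Its value on a cell is $x_i+y_j+z_l$. Cells and roots are called positive, zero or negative according to the sign of $\xi$. So the number of negative roots is $\inv(x)+\inv(y)+\inv(z)$, where $\inv(x)$ counts the pairs $i<i'$ with $x_i>x_{i'}$.

\medskip\noindent{\bf Definition.} {\it A weighting is} balanced {\it if it has as many negative cells as negative roots.}

\medskip
The zero cells form a disjoint union of boxes $I\times J\times K$, where $I,J,K$ are level sets of $x,y,z$. We call these boxes {\it blocks}. A block is determined by any two of its sides. It is {\it flat} if one of its sides has only one element, and we then view it as a matrix, with indices in increasing order. Two blocks are {\it linked} if they share a side with at least two elements.

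Suppose that every block is flat, and is linked to at most one other block. We define certain square matrices of cells, called {\it atomic}.
\begin{itemize}
\item For a block linked to no other, they are its leading principal submatrices.
\item Two linked blocks are matrices of sizes $n\times m$ and $n\times m'$, with rows indexed by the common side. For $0\le r\le m$ and $0\le r'\le m'$ with $1\le r+r'\le n$, juxtapose the first $r$ columns of the first block and the first $r'$ columns of the second one, and keep the first $r+r'$ rows.
\end{itemize}
The {\it atom} of an atomic matrix is the sum of its diagonal cells.

\medskip\noindent{\bf Definition.} {\it A weighting is} simplicial {\it if every block is flat and linked to at most one other block, and the family of atoms is linearly independent.}

\begin{theo}\label{main}
A regular triple is stable if and only if it is a sum of atoms of a balanced simplicial weighting, repetitions being allowed. The weighting can be chosen so that all its atoms occur in the sum.
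\end{theo}

Additive triples are the case where $c=ab$, the sequences $x$ and $y$ are increasing, the sums $x_i+y_j$ are distinct, and $-z$ lists them in increasing order. The atoms are then single cells.

\begin{coro}\label{faces}
Let $\xi$ be balanced and simplicial, and suppose that the cone spanned by its atoms contains a regular triple. Then the dominant part of this cone is a stable face. On this face $g=1$ at the sums of atoms, and $g=0$ at the other triples.

Every stable face containing a regular triple is of this form. If $3\le a\le b\le c\le ab$, so is every stable facet.
\end{coro}

The same data give a positive formula for the limits.

\begin{theo}\label{rule}
Let $p$ be a regular stable triple, and $\xi$ a balanced simplicial weighting all of whose atoms occur in $p$. Let $\Lambda$ be the lattice spanned by the atoms. Then one can assign to each positive root a positive cell congruent to it modulo $\Lambda$, these cells being distinct. Let $w_1,\ldots,w_d$ be the remaining positive cells. For every triple $q$ of the same format and all large $k$,
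$$g(q+kp)=\#\{(n_1,\ldots,n_d)\in\NN^d :\ q-n_1w_1-\cdots-n_dw_d\in\Lambda\}.$$
\end{theo}

The right hand side counts the points of $\ZZ^d\times\Lambda$ in a polytope, since $\xi$ vanishes on $\Lambda$ and is positive on the $w_i$.

The construction of \cite{ak2} gives exponentially many stable facets. Our classification shows that there are many more.

\begin{coro}\label{count}
For $a\ge 2$, the cone $PKron_{a,3,3a}$ has at least $(a-1)!$ stable facets. The number of facets of $PKron_{n,n,n}$ is $n^{\Theta(n)}$.
\end{coro}

We also find strongly simplicial faces with congruence conditions of any modulus (Example 3).

For partitions with repeated parts our result is less complete, and we do not obtain an explicit list. We prove that every stable triple comes from a prehomogeneous space made of blocks. These blocks are flat, except for some that have two sides bounded in terms of the number of repetitions (Theorem \ref{general}).

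\section{Regular faces}

\subsection{Slices}

Let $G=GL_a\times GL_b\times GL_c$ act on $V=\CC^a\ot\CC^b\ot\CC^c$. Let $T$ be the diagonal torus and $U$ the group of triples of lower unitriangular matrices. The weights of $T$ on $V$ are the cells, and its weights on $\fu=\mathrm{Lie}(U)$ are the roots. We say that a function $f$ has weight $p$ if $f(tv)=t^pf(v)$ for $t\in T$. The algebra
$$R=\CC[V]^U=\bigoplus_p R_p$$
is a finitely generated domain, and $\dim R_p=g(p)$ by Schur-Weyl duality. The $p$ with $R_p\ne0$ will be called the weights of $R$.

A weighting $\xi$ is a one-parameter subgroup of $T$. Denote by $G^\xi$, $U^\xi$, $V^\xi$ its fixed points in $G$, $U$, $V$. The group $G^\xi$ is the product of the general linear groups of the level sets, and $V^\xi$ is the direct sum of the blocks. We let
$$R^\xi=\CC[V^\xi]^{U^\xi}.$$

In this section we only use that $G$ is a product of general linear groups, and that a central one-parameter subgroup acts on $V$ with weight one. So the results will also apply to $(G^\xi,V^\xi)$. In this generality, dominant and regular mean weakly and strictly decreasing on each factor. Balanced means that the negative parts of $V$ and $\fu$ have the same dimension.

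We need two classical tools. The first is the local structure theorem of Brion, Luna and Vust \cite{blv}. We recall Knop's proof \cite{knop}.

\begin{lemm}\label{slice}
Let $f\in R_p$ be non zero, with $p$ regular, and let $V_f=\{f\ne0\}$. There is a closed $T$-stable subvariety $\Sigma\subset V_f$ such that the action map $U\times\Sigma\to V_f$ is an isomorphism. In particular $\Sigma$ is smooth, irreducible and affine, and $\CC[\Sigma]=R[1/f]$.
\end{lemm}

\noindent{\it Proof.} Define $\psi:V_f\to\fg^*$ by $\psi(v)(\zeta)=df_v(\zeta v)/f(v)$. This map is $TU$-equivariant. If we identify $\fg^*$ with $\fg$ by the trace form, it takes its values in $\mathrm{diag}(p)+\fu$. Since $p$ is regular, $u\mapsto u\,\mathrm{diag}(p)u^{-1}$ is an isomorphism from $U$ onto this affine space. Take $\Sigma=\psi^{-1}(\mathrm{diag}(p))$. $\Box$

\medskip
Give $V$ a Hermitian product invariant under the unitary groups. We say that $v\in V$ has {\it margins} $p$ if $\langle\zeta v,v\rangle=\mathrm{tr}(\mathrm{diag}(p)\zeta)$ for all $\zeta\in\fg$. The second tool is the Kempf-Ness theorem \cite{kn}, applied to the product of ${\mathbb P}(V)$ with a flag variety as in Mumford's appendix to \cite{ness}.

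\begin{lemm}\label{kn}
Let $p$ be dominant, integral and of positive degree.
\begin{enumerate}
\item If $v$ has margins $p$, then $f(v)\ne0$ for some $k>0$ and some $f\in R_{kp}$.
\item Every closed point of $\mathrm{Proj}\bigoplus_kR_{kp}$ is given by evaluation at a vector with margins $p$.
\end{enumerate}
\end{lemm}

We will also use the following remark. Let $p$ be a weight of $R$ in the relative interior of a face of the cone of weights, and let $q$ be a weight on the same face. Then
\begin{equation}\label{mono}
\dim R_q\le\dim R_{kp}\qquad\mbox{for some }k>0.
\end{equation}
Indeed $k_0p-q$ is in the cone for large $k_0$, so some multiple $j(k_0p-q)$ is a weight. Adding $(j-1)q$, we see that $jk_0p-q$ is a weight. Now multiply $R_q$ by a non zero function of that weight.

\subsection{Balanced weightings}

The next statement is essentially known. The necessity of the balancing condition is due to Brion \cite{brion}; it is the trace condition of Vergne and Walter \cite{vw}, whose arguments also give the converse. Reduction formulas of this kind go back to Brion \cite{brion} and Ressayre \cite{res}. We give a proof, whose steps will be used again.

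\begin{prop}\label{red}
For a weighting $\xi$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\xi$ is non negative on the weights of $R$, and vanishes on a regular one;
\item[(ii)] $\xi$ is balanced, and $R^\xi$ has a weight that is regular for $G$.
\end{enumerate}
In this case, the restriction $R_p\to R^\xi_p$ is an isomorphism for every $p$ which is dominant for $G$ and satisfies $\xi(p)=0$.
\end{prop}

\noindent{\it Proof.} Let $p\neq 0$ be a weight of $R^\xi$ that is dominant for $G$. If $v\in V^\xi$ has margins $p$ for $G^\xi$, it also has margins $p$ for $G$, because the other root spaces of $\fg$ send $v$ to the orthogonal of $V^\xi$. By Lemma \ref{kn}, the restrictions of the spaces $R_{kp}$, $k>0$, have no common zero on $\mathrm{Proj}\bigoplus_kR^\xi_{kp}$. Therefore
\begin{equation}\label{int}
\textstyle\bigoplus_kR^\xi_{kp}\ \mbox{ is integral over the image of }\ \bigoplus_kR_{kp}.
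\end{equation}

Under either hypothesis we can choose a non zero $f\in R$ whose weight is regular and killed by $\xi$. Under (ii), we can moreover suppose by (\ref{int}) that $f$ is non zero on $V^\xi$. Let $\Sigma$ be given by Lemma \ref{slice}. The isomorphism $U\times\Sigma\simeq V_f$ is $T$-equivariant, with $T$ acting on $U$ by conjugation. Taking fixed points gives $U^\xi\times\Sigma^\xi\simeq V^\xi\cap V_f$. At any $v\in\Sigma^\xi$ we get an isomorphism
\begin{equation}\label{tan}
V\simeq\fu\oplus T_v\Sigma
\end{equation}
of representations of the stabilizer of $v$ in $T$. So if $v\in\Sigma^\xi$, then $\xi$ is balanced if and only if it has no negative weight on $T_v\Sigma$.

Suppose (i). Then $\xi$ grades $\CC[\Sigma]=R[1/f]$ non negatively. So every point of $\Sigma$ has a limit under $\xi$, the set $\Sigma^\xi$ is not empty, and the tangent weights along it are non negative. Hence $\xi$ is balanced and $f$ is non zero on $V^\xi$. This is (ii).

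Suppose (ii). Then $\Sigma^\xi$ contains a point $v$, and $T_v\Sigma$ has no negative weight. Since $\Sigma$ is irreducible, a non zero function on $\Sigma$, homogeneous for $\xi$, has a non zero leading term at $v$. This is a polynomial on $T_v\Sigma$ of the same $\xi$-degree. So $\xi$ grades $\CC[\Sigma]$ non negatively, which gives (i).

Under these conditions, the ideal of $\Sigma^\xi$ is the part of positive degree of $\CC[\Sigma]$. Restriction is therefore an isomorphism
\begin{equation}\label{zero}
R[1/f]_{\xi=0}\ \simeq\ \CC[\Sigma^\xi]\ =\ R^\xi[1/f].
\end{equation}
In particular $R_p\to R_p^\xi$ is injective when $\xi(p)=0$. If $p$ is dominant, any $h\in R^\xi_p$ lifts by (\ref{zero}) to some $\tilde h\in R[1/f]$ of weight $p$. By (\ref{int}) and (\ref{zero}), the rational function $\tilde h$ is integral over $\CC[V]$. So it is a polynomial, and belongs to $R_p$. $\Box$

\section{Regular stable triples}

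\subsection{Simplicial weightings}

We return to $V=\CC^a\ot\CC^b\ot\CC^c$. The determinant of an atomic matrix is a polynomial on $V^\xi$ whose weight is the corresponding atom. It is $U^\xi$-invariant, since $U^\xi$ only adds to a row or column of a block multiples of the previous ones. We call it an {\it atomic minor}.

The next lemma could be extracted from the classification of multiplicity free spaces \cite{kac,br,lea}, but a direct proof is short.

\begin{lemm}\label{mf}
All the weight spaces of $R^\xi$ have dimension at most one if and only if $\xi$ is simplicial. In this case $R^\xi$ is the polynomial ring in the atomic minors.
\end{lemm}

\noindent{\it Proof.} The dimensions of the weight spaces are the multiplicities of the $G^\xi$-module $\bigotimes_\beta \mathrm{Sym}(V_\beta)$, where $V_\beta=\CC^I\ot\CC^J\ot\CC^K$ for the block $\beta=I\times J\times K$. Suppose that they are at most one.

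Since $g((4,2),(4,2),(4,2))=2$, every block is flat. Suppose that $\beta$ is linked to two other blocks $\beta'$ and $\beta''$. If both links use the same side $I$, then $V_{\beta'}\ot V_\beta\ot V_{\beta''}$ has multiplicities, because $(\CC^I)^{\ot3}$ contains $S_{21}\CC^I$ twice. If they use two different sides $I$ and $J$, consider $V_{\beta'}\ot S^2V_\beta\ot V_{\beta''}$. Up to a representation of the other factors of $G^\xi$, this is
$$\CC^I\ot\big(S^2\CC^I\ot S^2\CC^J\ \oplus\ \wedge^2\CC^I\ot\wedge^2\CC^J\big)\ot\CC^J,$$
which contains $S_{21}\CC^I\ot S_{21}\CC^J$ twice. So every block is linked to at most one other. Finally, a linear relation between the atoms would give two different monomials of the same weight in the atomic minors. These monomials would not be proportional, since the minors are distinct irreducible polynomials. Hence $\xi$ is simplicial.

Conversely, let $\xi$ be simplicial. A level set with at least two elements is a side of at most one unlinked block or linked pair. So $R^\xi$ is the tensor product of the rings of invariants of the unlinked blocks and of the linked pairs. For an unlinked block, this ring is generated by the leading principal minors, by the Cauchy formula.

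Consider a linked pair of sizes $n\times m$ and $n\times m'$, and denote its atoms by $[r,r']$. If $m,m'\ge2$ and $n\ge3$ we have the relation
$$[1,0]+[2,1]+[0,2]=[0,1]+[1,2]+[2,0].$$
So we may suppose that $m'=1$, or that $n=2$. By the Cauchy formula, the invariants of weight $(\kappa,\theta,\kappa')$ for $GL_m\times GL_n\times GL_{m'}$ form a space whose dimension is the Littlewood-Richardson coefficient $c^\theta_{\kappa\kappa'}$. In both cases this is at most one. It is thus enough to write each weight that occurs as a sum of atoms.

If $m'=1$, then $\theta/\kappa$ is a horizontal strip. Each column of $\theta$ has $r$ boxes in $\kappa$ and $r'\le1$ other boxes, and contributes the atom $[r,r']$. If $n=2$, then $\theta=(\kappa_1+\kappa'_1-d,\ \kappa_2+\kappa'_2+d)$ with $0\le d\le\min(\kappa_1-\kappa_2,\kappa'_1-\kappa'_2)$, and the weight is
$$\kappa_2[2,0]+\kappa'_2[0,2]+d[1,1]+(\kappa_1-\kappa_2-d)[1,0]+(\kappa'_1-\kappa'_2-d)[0,1].$$
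So the atomic minors generate $R^\xi$. Since their weights are independent, both assertions follow. $\Box$

\subsection{The classification}

\noindent{\it Proof of Theorem \ref{main}.} Suppose that the regular triple $p$ is a sum of atoms of a balanced simplicial weighting $\xi$. By Lemma \ref{mf}, $\dim R^\xi_{kp}=1$ for all $k$. Condition (ii) of Proposition \ref{red} holds, so $g(kp)=1$ for all $k$, and $p$ is stable.

Conversely, let $p$ be regular and stable. Let $F$ be the face of $PKron_{a,b,c}$ that contains $p$ in its relative interior. Choose a weighting $\xi$ which is non negative on $PKron_{a,b,c}$ and vanishes there exactly on $F$. It satisfies condition (i) of Proposition \ref{red}. So it is balanced, and $F$ is the dominant part of the cone $C^\xi$ spanned by the weights of $R^\xi$. Since $p$ is regular, $F$ and $C^\xi$ coincide near $p$, and $p$ is in the relative interior of $C^\xi$. By (\ref{mono}), applied to $R^\xi$, every weight $q$ satisfies
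$$\dim R^\xi_q\le\dim R^\xi_{kp}=g(kp)=1$$
for some $k$. By Lemma \ref{mf}, $\xi$ is simplicial and $p$ is a sum of atoms. All the atoms occur, because $p$ is in the relative interior of $C^\xi$. $\Box$

\medskip\noindent{\it Proof of Corollary \ref{faces}.} If the cone spanned by the atoms contains a regular triple, it contains a regular sum of atoms. The first assertions then follow from Proposition \ref{red} and Lemma \ref{mf}. If a stable face $F$ contains a regular triple, its relative interior contains a regular stable triple, and the previous proof shows that $F$ has the required form.

Finally let $3\le a\le b\le c\le ab$. The cone then contains regular triples (Lemma \ref{regular} below). A facet with no regular triple is therefore the whole intersection of the cone with a {\it wall}, that is, a hyperplane on which two consecutive parts of one of the partitions are equal. But $g((2,2,2),(3,2,1),(3,2,1))=2$, and every wall contains either a permutation of this triple or $((4,2),(4,2),(4,2))$. So such a facet is not stable. $\Box$

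\begin{lemm}\label{regular}
If $a\le b\le c\le ab$, then $R$ has a regular weight.
\end{lemm}

\noindent{\it Proof.} Choose $c$ distinct positions $(i_l,j_l)$ in the $a\times b$ grid, meeting every row and every column. Put the entry $\sqrt{m_l}$ in the cell $(i_l,j_l,l)$, and zero elsewhere. For general positive integers $m_l$, the sums of the $m_l$ over parallel slices are distinct. We reorder the indices so that they decrease. Any two cells of the support differ in at least two coordinates, so the tensor has these sums as its margins. Now apply Lemma \ref{kn}. $\Box$

\subsection{Stable Kronecker coefficients}

That stable multiplicities can be read on a normal space is the principle of \cite{ak1}, and general versions are in \cite{par,pel1}. For regular triples we can identify this space completely.

\medskip\noindent{\it Proof of Theorem \ref{rule}.} Let $f$ span $R_p$, and let $\Sigma$ be its slice. The space $\CC[\Sigma]_q$ is the increasing union of the spaces $f^{-k}R_{q+kp}$. So we have to compute its dimension.

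The restriction of $f$ to $V^\xi$ is a monomial in which all the atomic minors occur. By (\ref{zero}), $\CC[\Sigma^\xi]$ is the ring of Laurent polynomials in these minors, that is, the group algebra of $\Lambda$. Hence $\Sigma^\xi$ is a single orbit $Tv\simeq T/D$, where $D$ has character group $\ZZ^{a+b+c}/\Lambda$. The normal space $N$ to $\Sigma^\xi$ at $v$ is the positive part of $T_v\Sigma$. By (\ref{tan}),
$$V_{\xi>0}\simeq\fu_{\xi>0}\oplus N$$
as representations of $D$. This proves that the positive roots can be matched with positive cells as claimed. It also shows that for any such matching, the characters of $D$ on $N$ are the classes of $w_1,\ldots,w_d$.

Let $\mathcal I$ be the ideal of $\Sigma^\xi$. Its power $\mathcal I^n$ lies in $\xi$-degrees at least $n$, so it meets $\CC[\Sigma]_q$ trivially for large $n$. We may thus replace $\CC[\Sigma]$ by $\bigoplus_n\mathcal I^n/\mathcal I^{n+1}$. Since $\Sigma$ and $\Sigma^\xi$ are smooth, this is the ring of functions on the normal bundle $T\times^DN$. Its elements of weight $q$ correspond to the polynomials on $N$ whose $D$-weight is the class of $q$. Counting monomials gives the formula. $\Box$

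\subsection{Stable facets in format $(a,b,ab)$}

In the setting of \cite{ak2}, the classification can be stated in terms of matrices. Let $x\in\ZZ^a$ and $y\in\ZZ^b$ be sequences without repetitions, not necessarily increasing. Let $s=(s_1,\ldots,s_{ab})$ be an ordering of the sums $x_i+y_j$. Consider the following conditions.
\begin{enumerate}
\item No value is taken more than twice by the sums. The vectors $e_i+e'_j-e_{i'}-e'_{j'}$, one for each coincidence $x_i+y_j=x_{i'}+y_{j'}$, are linearly independent.
\item $\inv(s)=\inv(x)+\inv(y)$.
\end{enumerate}
Let $F(x,y,s)$ be the set of non negative dominant triples $(\lambda,\mu,\nu)$ such that $\lambda$ and $\mu$ are the row and column sums of a real matrix $(m_{ij})$ with the following properties:
\begin{itemize}
\item $m_{ij}=\nu_l$, if the value $x_i+y_j=s_l$ is taken once;
\item $m_{ij}+m_{i'j'}=\nu_l+\nu_{l'}$ and $\nu_l\ge m_{ij}\ge\nu_{l'}$, for each coincidence $x_i+y_j=x_{i'}+y_{j'}=s_l=s_{l'}$ with $l<l'$.
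\end{itemize}

\begin{prop}\label{ab}
Let $a,b\ge2$. If conditions 1 and 2 hold, with $d$ coincidences, and $F(x,y,s)$ contains a regular triple, then it is a stable face of $PKron_{a,b,ab}$, of codimension $a+b-2-d$. If $a,b\ge3$, every stable facet is of this form.
\end{prop}

The strongly simplicial facets of \cite{ak2} are those without inversions.

\medskip\noindent{\it Proof.} Let $\xi=(x,y,-s)$, where $s$ is any ordering of the sums. The number of negative cells is the number of pairs $(l,l')$ with $s_{l'}<s_l$, which is $\inv(s)+\inv(-s)$. So $\xi$ is balanced if and only if condition 2 holds.

If $x$ and $y$ have no repetitions, a value taken $n$ times gives $n$ blocks of size $1\times1\times n$ with a common side. A value taken once gives one atom. A coincidence gives the three atoms
$$(i,j,l),\qquad (i',j',l),\qquad (i,j,l)+(i',j',l').$$
It follows that $\xi$ is simplicial if and only if condition 1 holds. There are then $ab+d$ atoms, and $F(x,y,s)$ is the dominant part of the cone they span. Since $PKron_{a,b,ab}$ has dimension $ab+a+b-2$ \cite{ak2}, the first assertion follows from Corollary \ref{faces}.

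Now let $a,b\ge3$, and let $F$ be a stable facet, defined by a balanced simplicial weighting $\xi=(x,y,z)$. The proper face $\nu_{ab}=0$ contains $((4,2),(4,2),(4,2))$, so it is not $F$. Hence $F$ contains a weight $p$ with $\nu_{ab}>0$. The elements of $R_p$ are divisible by the determinant of the tensor, viewed as a square matrix of size $ab$. So the weight of this determinant lies on $F$, and by Proposition \ref{red} the determinant is non zero on $V^\xi$. This means that $-z$ is an ordering of the sums $x_i+y_j$.

In particular, any two level sets $I$ of $x$ and $J$ of $y$ are the sides of a block, whose third side has at least $|I||J|$ elements. If $|I|\ge2$, flatness forces every $J$ to have one element. Then $b\ge3$ blocks share the side $I$, which is excluded. So $x$ has no repetitions, and for the same reason neither has $y$. $\Box$

\subsection{Examples}

\noindent{\bf Example 1.} Let $x=(1,0)$, $y=(0,1)$ and $s=(1,0,1,2)$. The matrix with rows $(4,0)$ and $(2,1)$ gives the regular triple $((4,3),(6,1),(4,2,1,0))$. We recover one of the facets of $PKron_{2,2,4}$ found by Bravyi \cite{bra}, with equation $\lambda_2-\mu_2=\nu_2-\nu_4$, and we see that it is stable.

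\medskip\noindent{\bf Example 2.} Let $x$ be any permutation of $1,\ldots,a$ with $x_1=1$, and let
$$y=(0,1,a),\qquad s=(1,\ 2,2,\ \ldots,\ a+1,a+1,\ a+x_2,\ \ldots,\ a+x_a).$$
Then $\inv(s)=\inv(x)$ and $\inv(y)=0$. There are $a$ coincidences. The first $a-1$ are between the first two columns, and join the rows along a path. The last one is the only one that involves the third column. So conditions 1 and 2 hold.

Choose $\nu_1>\cdots>\nu_{2a+1}$ in the open interval $(4a,4a+1)$, and let the other parts be $4a-3i$, for $2\le i\le a$. Place the $\nu_l$ in the matrix as prescribed by $s$. The entries strictly decrease along each row, so $\mu$ is strictly decreasing. Moreover $\lambda_1>12a$, and $12a-3i<\lambda_i<12a-3i+2$ for $i\ge2$. So the triple is regular, and $F(x,y,s)$ is a stable facet of $PKron_{a,3,3a}$.

\medskip\noindent{\it Proof of Corollary \ref{count}.} A facet determines $x$ up to an increasing affine map. So the $(a-1)!$ facets of Example 2 are distinct. For $a=\lfloor n/3\rfloor$ the cone $PKron_{a,3,3a}$ is a face of $PKron_{n,n,n}$, which therefore has at least $(a-1)!$ facets.

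On the other hand, fewer than $3n$ facets of $PKron_{n,n,n}$ lie in walls. By Proposition \ref{red}, any other facet is the intersection of the cone with the linear span of its zero cells. This span has a basis of at most $3n$ cells, so there are at most $(n^3+1)^{3n}$ such facets. $\Box$

\medskip\noindent{\bf Example 3.} Let $n\ge2$. Choose real numbers $u_1,u_2,u_3,t_1,\ldots,t_4$, linearly independent over the rationals, and let $u_4=-u_1-u_2-u_3$. Let $x$ consist of the eight numbers $t_r$ and $t_r+u_r$. Let $y$ consist of the $4n$ vertices of the closed walk made of $n$ steps $u_1$, then $n$ steps $u_2$, then $n$ steps $u_3$, then $n$ steps $u_4$. We list $x$, $y$ and $s$ in increasing order. At the end we replace them by integers whose sums have the same order and the same coincidences.

An arc of the walk that uses the four kinds of steps contains all the steps of at least two kinds. It follows that the vertices are distinct, and that two vertices differ by $u_r$ only if they are the ends of a step. So there is exactly one coincidence for each step, and no value is taken three times.

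The $e'$ components of the $4n$ vectors in condition 1 are the edges of a cycle, which we orient coherently. So a linear relation between these vectors must have all its coefficients equal. But their sum is $n\theta$, where $\theta$ is a signed sum of the eight vectors $e_i$. Hence they are independent, and $F(x,y,s)$ is a strongly simplicial face in format $(8,4n,32n)$.

Each of the $4n$ vectors is a difference of two atoms. So the non zero coordinates of the integral vector $\theta$, in the basis of atoms, are $\pm1/n$. Let $p$ be a large multiple of a regular sum of atoms in which all the atoms occur. Then $p+\theta$ is a triple of partitions on the face, and Corollary \ref{faces} gives
$$g(k(p+\theta))=1\ \mbox{ if $n$ divides $k$},\qquad g(k(p+\theta))=0\ \mbox{ otherwise}.$$
This answers the third question of the introduction.

\section{Repeated parts}

\subsection{Iterated reductions}

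When a triple is not regular, the smallest face that contains it need not contain any regular triple. We then apply Proposition \ref{red} several times in succession.

\medskip\noindent{\bf Definition.} {\it The zero weighting is} admissible. {\it If $\xi$ is admissible and $\eta$ satisfies the conditions of Proposition \ref{red} for the pair $(G^\xi,V^\xi)$, then $M\xi+\eta$ is admissible. Here $M$ is large enough for the fixed points of $M\xi+\eta$, in $G$ and in $V$, to be the common fixed points of $\xi$ and $\eta$.}

\medskip
Let $\xi$ be admissible, and let the dominant triple $p$ be a weight of $R^\xi$. By induction on the number of steps,
\begin{equation}\label{iter}
g(kp)=\dim R^\xi_{kp}\qquad\mbox{for all }k.
\end{equation}
Let $P^\xi\subset G^\xi$ be the subgroup of block lower triangular matrices, the diagonal blocks being given by the runs of equal parts of $p$. The semi-invariant polynomials of $P^\xi$ on $V^\xi$ are the elements of the spaces $R^\xi_q$, where $q$ lies on all the walls of $G^\xi$ that contain $p$.

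\subsection{Prehomogeneous spaces}

\begin{theo}\label{general}
Let $p$ be a non zero triple of partitions, in the format given by its lengths. Then $p$ is stable if and only if there is an admissible weighting $\xi$ such that $P^\xi$ has a dense orbit in $V^\xi$, and a non zero semi-invariant of weight $p$.

If moreover no part occurs more than $t$ times in any of the three partitions, then every block of $\xi$ is flat or has two sides with at most $3t$ elements.
\end{theo}

\noindent{\it Proof.} If there is a dense orbit, two semi-invariants of the same weight are proportional. So the condition is sufficient, by (\ref{iter}).

Suppose that $p$ is stable. Since $g(p)\ne0$, each length is at most the product of the two others, and $R$ has a regular weight by Lemma \ref{regular}. Consider the admissible $\xi$ such that the weights of $R^\xi$ include $p$, and also a weight that is regular for $G^\xi$. The zero weighting is one of them. Choose one with $\dim V^\xi$ minimal, and let $C^\xi$ be the cone spanned by the weights of $R^\xi$.

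Every facet of $C^\xi$ that contains $p$ is the intersection of $C^\xi$ with a wall of $G^\xi$. Otherwise it would contain a weight regular for $G^\xi$, its equation $\eta$ would satisfy condition (i) of Proposition \ref{red}, and $M\xi+\eta$ would contradict the minimality. So the weight of every semi-invariant of $P^\xi$ lies on the smallest face of $C^\xi$ containing $p$. By (\ref{mono}) and (\ref{iter}), two semi-invariants of the same weight are proportional. Since $P^\xi$ is connected, an invariant rational function on $V^\xi$ is a quotient of two such semi-invariants, and is thus constant. By Rosenlicht's theorem there is a dense orbit.

Now consider a block that is not flat, with sides of sizes $2\le a'\le b'\le c'$. Projecting onto it, we see that it has a dense orbit under a product of three block triangular groups, whose diagonal blocks have size at most $t$. If $c'>a'b'$, we can project further, equivariantly, onto the first $c''$ slices, for some $c''$ with $a'b'-t<c''\le a'b'$. If $c''<b'$, then $b'\le(a'-1)b'<t$ and we are done. So we may suppose that $b'\le c'\le a'b'$.

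A block triangular group of size $n$ has dimension at most $n(n+t)/2$, and a two-dimensional torus acts trivially. The existence of a dense orbit therefore gives
$$2a'b'c'+4-a'^2-b'^2-c'^2\le t(a'+b'+c')\le3tc'.$$
As $c'\le a'b'$, the left hand side is at least $a'b'c'+4-a'^2-b'^2$. This is at least $b'c'$, both for $a'=2$ and for $a'\ge3$. Hence $a'\le b'\le3t$. $\Box$

\end{document}
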